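\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\SBK}{\mathcal{SBK}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\depth}{\mathrm{dp}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The cactus group and shifted tableaux]{The cactus group does not act faithfully on shifted tableaux}
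\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cactus group, Berenstein--Kirillov group, shifted tableaux, lattice walks, amenable groups}
\subjclass[2020]{Primary 05E18; Secondary 05E10, 20F55}

\begin{document}

\begin{abstract}
The cactus group $J_n$ acts on shifted semistandard tableaux, and its image is the shifted Berenstein--Kirillov group of Rodrigues. We settle whether this action is faithful: it is if and only if $n\le 3$. More precisely, we show that the shifted Berenstein--Kirillov group is an extension of the ordinary one by an elementary amenable group, which is infinite for $n\ge 3$, and that its word problem is decidable. The proofs rest on the lattice walk of Gillespie, Levinson and Purbhoo, which lets us treat every element of the group as a bounded, piecewise linear perturbation of its unshifted counterpart.
\end{abstract}

\maketitle

\section{Introduction}

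The \textbf{cactus group} $J_n$ is the group with generators $s_{p,q}$, for $1\le p<q\le n$, and relations
\begin{align*}
s_{p,q}^2&=1,\\
s_{p,q}s_{k,l}&=s_{k,l}s_{p,q} &&\text{if } [p,q]\cap[k,l]=\varnothing,\\
s_{p,q}s_{k,l}&=s_{p+q-l,\,p+q-k}\,s_{p,q} &&\text{if } [k,l]\subseteq[p,q].
\end{align*}
The generator $s_{p,q}$ should be thought of as reversing the interval $[p,q]$. By the last relation, $J_n$ is generated by the elements $s_{1,q}$.

Cactus groups arose in the topology of moduli spaces of real stable curves \cite{Dev,DJS}. Henriques and Kamnitzer \cite{HK} showed that they act on tensor products of crystals, much as braid groups act on tensor products of representations of quantum groups. In tableau combinatorics, they account for many of the identities satisfied by evacuation and jeu de taquin.

\subsection{Ordinary tableaux}\label{sec:ordinary}

Let $\SSYT(n)$ be the set of semistandard Young tableaux of all straight shapes with entries in $\{1,\ldots,n\}$. The \textbf{Berenstein--Kirillov group} $\BK_n$ is the group of permutations of $\SSYT(n)$ generated by the Bender--Knuth involutions $t_1,\ldots,t_{n-1}$. It was introduced in \cite{BK}, along with the problem of finding its defining relations.

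Chmutov, Glick and Pylyavskyy \cite{CGP} and Halacheva \cite{Hal} showed that $\BK_n$ is a quotient of $J_n$. The generator $s_{p,q}$ acts as the Sch\"utzenberger involution $\xi_{p,q}$ on the letters $p,\ldots,q$, and
\begin{equation}\label{eq:xi}
\xi_{1,q}=t_1(t_2t_1)\cdots(t_{q-1}\cdots t_1).
\end{equation}
This action is not faithful for $n\ge3$. Indeed, the $\xi_{i,i+1}$ are the reflection operators of Lascoux and Sch\"utzenberger \cite{LS}, which generate a copy of the symmetric group $S_n$. Their braid relations amount to the extra relation $(t_1t_2)^6=1$.

\subsection{Shifted tableaux; results of this paper}

Let $\ShST(n)$ be the set of shifted semistandard tableaux of all straight shapes, in canonical form, on the alphabet $\{1'<1<\cdots<n'<n\}$. Gillespie, Levinson and Purbhoo \cite{GLP} gave this set a crystal-like structure. Rodrigues \cite{Rod1} used it to construct an action of $J_n$, in which $s_{p,q}$ acts by a shifted Sch\"utzenberger involution $\eta_{p,q}$. In \cite{Rod2} she defined shifted Bender--Knuth involutions $\st_1,\ldots,\st_{n-1}$, using the shifted tableau switching of \cite{CNO}. She showed that the group they generate, the \textbf{shifted Berenstein--Kirillov group} $\SBK_n$, is the image of $J_n$.

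Rodrigues also found that the shifted reflection operators $\sigma_i=\eta_{i,i+1}$ violate the braid relations, so that $(\st_1\st_2)^6\neq 1$. Thus the one known obstruction to faithfulness disappears, and her work leaves open whether $\SBK_n$ has any relations besides those of $J_n$. To our knowledge, even the order of $\st_1\st_2$ was not known. Our main result answers both questions.

\begin{theorem}\label{thm:main}
The surjection $J_n\to\SBK_n$ is an isomorphism if and only if $n\le3$. In particular, $\st_1\st_2$ has infinite order, while for every $n\ge 4$ the shifted Bender--Knuth involutions satisfy relations that do not follow from the cactus relations.
\end{theorem}

The new relations come from a structure theorem for $\SBK_n$. Recall that the \textbf{elementary amenable} groups form the smallest class that contains all finite and all abelian groups and is closed under subgroups, quotients, extensions and directed unions. No such group contains a nonabelian free group \cite{Chou}.

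\begin{theorem}\label{thm:extension}
The assignment $\st_i\mapsto t_i$ defines an exact sequence
\[
1\longrightarrow K_n\longrightarrow \SBK_n\longrightarrow \BK_n\longrightarrow 1 .
\]
The kernel $K_n$ has the following properties:
\begin{itemize}
\item[(i)] It consists of those $g\in\SBK_n$ for which the number of boxes where $T$ and $gT$ differ is bounded, as $T$ ranges over $\ShST(n)$.
\item[(ii)] It is elementary amenable.
\item[(iii)] For $n\ge3$, it contains an element of infinite order.
\end{itemize}
\end{theorem}

So every relation that holds for shifted tableaux holds for ordinary tableaux, and every ordinary relation holds for shifted tableaux up to a bounded error. For the operators that replace the Weyl group action, this gives the following.

\begin{corollary}\label{cor:weyl}
The group generated by $\sigma_1,\ldots,\sigma_{n-1}$ is an extension of $S_n$ by a subgroup of $K_n$. It is elementary amenable, and it is infinite for $n\ge3$.
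\end{corollary}

Finally, although a relation in $\SBK_n$ is an assertion about infinitely many tableaux, it can always be checked in finite time.

\begin{theorem}\label{thm:word}
The word problem in $\SBK_n$ is decidable.
\end{theorem}

\subsubsection{Lattice walks and bounded errors}

Our main tool is the first-quadrant \textbf{lattice walk} that \cite{GLP} attaches to a word in the letters $1',1,2',2$. The reading word of a tableau can be arbitrarily long, but it has at most $n$ rows, and the effect of a whole row on the walk is given by a single formula. Up to an error of at most one, this is the formula that governs the bracketing rule for ordinary tableaux.

To make this precise, write $\overline T\in\SSYT(n)$ for the result of erasing the primes in $T\in \ShST(n)$ and left-justifying its rows. We regard a tableau as an integer vector, by counting the copies of each letter in each row.

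\begin{theorem}\label{thm:perturb}
Let $g\in J_n$.
\begin{itemize}
\item[(i)] The map $T\mapsto gT$ on $\ShST(n)$ is definable in Presburger arithmetic.
\item[(ii)] There is a constant $C_g$ such that $\|\overline{gT}-g\overline T\|\le C_g$ for all $T\in\ShST(n)$.
\end{itemize}
\end{theorem}

If $g$ acts trivially on ordinary tableaux, it follows that $g$ acts on shifted tableaux by cutting a set of lattice points into finitely many polyhedral pieces, refined by congruence conditions, and translating each piece. We show that groups of such permutations are elementary amenable, by filtering them according to their behavior at infinity. The idea of this filtration is not new. It is familiar from Houghton's groups \cite{Hou}, and from the work of Bieri and Sach \cite{BiSa} on piecewise isometric permutations of lattice points. We prove the version we need directly.

\subsection{Applications and future work}

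Every connected component of a crystal of skew shifted tableaux, or of words, is isomorphic to a crystal of straight shape \cite{GLP}, and the $\eta_{p,q}$ are determined by the crystal graph. The action of $J_n$ on all of these crystals therefore factors through $\SBK_n$. By Theorem \ref{thm:main}, for $n\ge 4$ there is a nontrivial element of $J_n$ that acts trivially on all of them at once.

We do not obtain a finite presentation of $\SBK_n$. Our new relations are iterated commutators (Remark \ref{rmk:relations}), with exponents that we have not computed. By Theorem \ref{thm:word}, a shortest new relation can in principle be found by search.

\begin{question}
What is a shortest nontrivial element in the kernel of $J_4\to\SBK_4$? Is $\SBK_n$ finitely presented for $n\ge4$?
\end{question}

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation and states the results we quote. In Section \ref{sec:walks} we follow the lattice walk of a tableau one row at a time, and in Section \ref{sec:eta} we use this to prove Theorem \ref{thm:perturb}. Section \ref{sec:three} exhibits arbitrarily long orbits on three letters. Section \ref{sec:bounded} contains the amenability argument, and Section \ref{sec:proofs} completes the proofs of the remaining results.

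\section{Background and Notation}\label{sec:notation}

Throughout, $n\ge2$ is fixed.

\subsection{Tableaux and coordinates}

A \textbf{shifted semistandard tableau} is a filling of a shifted Young diagram whose rows and columns weakly increase, with no primed letter repeated in a row and no unprimed letter repeated in a column. Its \textbf{reading word} lists the rows from bottom to top, each from left to right. We always assume \textbf{canonical form}: for each $j$, the first $j$ or $j'$ in the reading word is unprimed.

Ignoring primes, the entries of $T\in\ShST(n)$ strictly increase along diagonals. Hence $\overline T$ is semistandard, and $T$ has at most $n$ rows.

Let $a_{rj}(T)$ be the number of entries $j$ or $j'$ in row $r$, and let $a'_{rj}(T)\in\{0,1\}$ be the number of entries $j'$ in that row. We identify $T$ with the vector $(a_{rj},a'_{rj})\in\ZZ^{2n^2}$. Likewise we identify $U\in\SSYT(n)$ with $(a_{rj}(U))\in\ZZ^{n^2}$, so that $a_{rj}(\overline T)=a_{rj}(T)$. We write $\|\cdot\|$ for the maximum norm.

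\begin{definition}
For quantities $A,B$ depending on one or more tableaux, we write $A\approx B$ if $\|A-B\|$ is bounded independently of the tableaux. When $\approx$ appears in both the hypothesis and the conclusion of a statement, the bound in the conclusion depends only on $n$ and on the bounds in the hypothesis.
\end{definition}

Any function built from linear functions using $\max$, $\min$ and composition is Lipschitz, and so preserves $\approx$.

The \textbf{Gelfand--Tsetlin pattern} of $U\in\SSYT(n)$ consists of the numbers $\lambda^{(j)}_r=a_{r1}+\cdots+a_{rj}$ for $1\le r\le j\le n$. These patterns are the integer points of the cone
\[
\lambda^{(j)}_{r+1}\le\lambda^{(j-1)}_r\le\lambda^{(j)}_r,\qquad \lambda^{(n)}_n\ge0 .
\]
If all these inequalities are strict, then shifting the rows of $U$ produces a shifted tableau with no primes. Thus \emph{every interior integer point of the cone has the form $\overline T$.}

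By \cite{BK}, the involution $t_i$ changes only the numbers $\lambda^{(i)}_r$, according to the rule
\begin{equation}\label{eq:toggle}
\lambda^{(i)}_r\ \longmapsto\ \min\big(\lambda^{(i+1)}_r,\lambda^{(i-1)}_{r-1}\big)+\max\big(\lambda^{(i+1)}_{r+1},\lambda^{(i-1)}_r\big)-\lambda^{(i)}_r ,
\end{equation}
where undefined terms are omitted. So each element of $\BK_n$ extends to a Lipschitz map of the real cone that commutes with positive scaling.

\subsection{Lattice walks and strings}

The \textbf{lattice walk} of a word $w=w_1w_2\cdots$ in the letters $1',1,2',2$ starts at $(0,0)$ and takes one unit step for each letter. The direction depends on the point $(x,y)$ where the step begins:
\begin{center}
\begin{tabular}{c|cccc}
 & $1'$ & $1$ & $2'$ & $2$\\ \hline
$xy=0$ & east & east & north & north\\
$xy\ne0$ & east & south & west & north
\end{tabular}
\end{center}
We call $y$ the \textbf{height}. A position $p$ in $w$ is \textbf{backward} if its step goes south or west. It is \textbf{circled} if one of the following holds:
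\begin{enumerate}
\item $w_p=1'$;
\item $w_p\in\{1,2'\}$, $p>1$, and all earlier letters lie in $\{2',2\}$;
\item $w_p\in\{1,2'\}$, some earlier position is backward, and the last $1$ or $2'$ before position $p$ is a $2'$.
\end{enumerate}

The \textbf{$i$-word} of $T\in\ShST(n)$ is the subword of its reading word formed by the letters $i',i,(i+1)',i+1$, renamed $1',1,2',2$. The crystal structure of \cite{GLP} consists of lowering operators $F_i,F_i'$ and their partial inverses $E_i,E_i'$, for $1\le i<n$. They act on the $i$-word, and each lowering operator moves one unit of weight from $i$ to $i+1$. An \textbf{$i$-string} is a connected component for these four operators. We write $T\sim_iT'$ if $T$ and $T'$ lie in the same $i$-string.

We will not need the definitions of the operators, only the following facts.

\begin{proposition}[{\cite[Sections 3--6]{GLP}}]\label{prop:GLP}
Let $T,T'\in\ShST(n)$.
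\begin{itemize}
\item[(a)] The $i$-string of $T$ is either a single row, on which $F_i=F_i'$, or a grid with two rows, in which $F_i$ moves along the rows and $F_i'$ moves from the upper row to the lower. The walk of the $i$-word ends at $(\varphi_i(T),\varepsilon_i(T))$, where $\varphi_i(T)$ and $\varepsilon_i(T)$ are the distances from $T$ to the lowest and highest elements of the string.
\item[(b)] The string has two rows if and only if the $i$-word has a backward position. In that case, $T$ is in the lower row if and only if the last $1$ or $2'$ in the $i$-word is a $2'$.
\item[(c)] We have $T\sim_iT'$ if and only if their $i$-words occupy the same boxes, the tableaux agree elsewhere, and the two $i$-words have the same backward positions and the same circled positions.
\item[(d)] For $q\le n$, we have $\varepsilon_1(T)=\cdots=\varepsilon_{q-1}(T)=0$ if and only if, for every $r$, all entries $\le q$ in row $r$ are equal to $r$.
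\end{itemize}
\end{proposition}

Part (c) combines three statements from \cite{GLP}. The $i$-strings are the dual equivalence classes of the $i$-words' subtableaux. By Haiman's theorem \cite{Hai}, dual equivalence is detected by the shifted recording tableau. And the entries in the second row of the recording tableau are the backward positions, while its circled entries are the circled positions.

\begin{definition}
The \textbf{place} of $T$ in its $i$-string is the triple
\[
\pos_i(T)=(\varphi_i(T),\varepsilon_i(T),s),
\]
where $s=0$ if the string has one row, and otherwise $s=1$ in the upper row and $s=-1$ in the lower row. The \textbf{opposite} of $(x,y,s)$ is $(x,y,s)^*=(y,x,-s)$.
\end{definition}

By part (a), an element of a given string is determined by its place.

\subsection{The involutions $\eta_{p,q}$ and $\xi_{p,q}$}

\begin{theorem}[\cite{Rod1,Rod2}]\label{thm:Rod}
For $p<q$, the involution $\eta_{p,q}$ of $\ShST(n)$ preserves each connected component for the operators with indices $p,\ldots,q-1$. It reverses the coordinates $p,\ldots,q$ of the weight, and satisfies
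\[
\eta_{p,q}F_i=E_{p+q-1-i}\,\eta_{p,q},\qquad \eta_{p,q}F'_i=E'_{p+q-1-i}\,\eta_{p,q}\qquad(p\le i<q).
\]
The assignment $s_{p,q}\mapsto\eta_{p,q}$ is an action of $J_n$, and
\begin{equation}\label{eq:eta}
\eta_{1,q}=\st_1(\st_2\st_1)\cdots(\st_{q-1}\cdots\st_1).
\end{equation}
\end{theorem}

Equation \eqref{eq:eta} determines the $\st_i$ in terms of the $\eta_{1,q}$, and may be taken as their definition. The intertwining relations show that $\eta_{p,q}$ carries $i$-strings to $(p+q-1-i)$-strings, reversing all arrows. Therefore
\begin{equation}\label{eq:opposite}
\pos_{p+q-1-i}(\eta_{p,q}T)=\pos_i(T)^*\qquad(p\le i<q).
\end{equation}

For ordinary tableaux we use the same notation $\sim_i$, $\varepsilon_i$, $\varphi_i$ for the usual type A crystal structure. We need two standard facts \cite{BuSc,Lit}. First, $\xi_{1,q}$ carries $i$-strings to $(q-i)$-strings for $i<q$, and $\varepsilon_{q-i}(\xi_{1,q}U)=\varphi_i(U)$. Second, let $(i_1,\ldots,i_N)$ be a reduced word for the longest element of $S_q$. If we move any $U$ to the top of its $i_1$-string, then to the top of its $i_2$-string, and so on, we arrive at a tableau with $\varepsilon_1=\cdots=\varepsilon_{q-1}=0$.

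\subsection{Definable sets}

A subset of $\ZZ^D$ is \textbf{definable} if it can be described by a first-order formula in $(\ZZ,+,<,0,1)$, that is, in Presburger arithmetic. A function is definable if its graph is. Definable functions include $\max$ and $\min$, and they are closed under composition and under definition by cases.

We use two classical theorems of Presburger; see \cite[Section 3.2]{End}. Every definable set is a finite Boolean combination of sets $\{v:\ell(v)\ge c\}$ and $\{v:\ell(v)\equiv c \bmod m\}$, with $\ell$ an integer linear form. Moreover, the truth of a first-order sentence is decidable.

The sets $\ShST(n)\subset\ZZ^{2n^2}$ and $\SSYT(n)\subset \ZZ^{n^2}$ are definable, since the entry in a given box is a definable function of the coordinates of the tableau and of the box.

\section{The lattice walk of a tableau}\label{sec:walks}

In this section we fix an index $i$. For a shifted or ordinary tableau, we abbreviate
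\[
a_r=a_{r,i},\qquad b_r=a_{r,i+1},\qquad c_r=a_r+b_r .
\]

\subsection{The effect of one row}

Each row of $T$ contributes to the $i$-word a \textbf{block}, meaning a word of the form
\[
(1')^{a'}\,1^{a-a'}\,(2')^{b'}\,2^{b-b'},\qquad a',b'\in\{0,1\}.
\]

\begin{lemma}\label{lem:block}
Suppose the walk reads this block starting from $(x,y)$. Then $x-y$ increases by $a-b$, and the final height is
\[
\max(y-a+\theta,\,0)+b-\theta' .
\]
Here $\theta=1$ if $a>0$ and either $a'=1$ or $x=0$, and $\theta=0$ otherwise. Similarly, $\theta'=1$ if $b'=1$ and the step for $2'$ begins off the axes, and $\theta'=0$ otherwise.
\end{lemma}

\begin{proof}
Every $1$ or $1'$ increases $x-y$ by one, and every $2$ or $2'$ decreases it by one.

From a point with $x\ge1$, a letter $1$ replaces $y$ by $\max(y-1,0)$ and keeps $x\ge1$. If $\theta=1$, the first letter of the block steps east, and after it $x\ge1$. So in all cases the first $a$ letters bring the height to $\max(y-a+\theta,0)$. Each of the remaining $b$ letters steps north, except for a $2'$ that begins off the axes.
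\end{proof}

\begin{proposition}\label{prop:definable-strings}
The function $\pos_i$ and the relation $\sim_i$ on $\ShST(n)$ are definable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:block}, the endpoint after a block is a definable function of the starting point and of $a,a',b,b'$. The first $p$ letters of the $i$-word form a concatenation of $n$ blocks, some possibly empty, and the parameters of these blocks are definable functions of $(T,p)$. Composing $n$ definable functions, we see that the location of the walk after $p$ steps is a definable function of $(T,p)$. So is the $p$-th letter.

It follows that ``$p$ is backward'' and ``$p$ is circled'' are definable conditions on $(T,p)$, since both are expressed by quantifying over positions. Parts (a) and (b) of Proposition \ref{prop:GLP} now define $\pos_i$, and part (c) defines $\sim_i$.
\end{proof}

\subsection{Comparison with the bracketing rule}

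For $U\in\SSYT(n)$, scan the reading word and pair each $i$ with the nearest earlier unpaired $i+1$, if there is one. Let $h_r$ be the number of unpaired $(i+1)$s just after row $r$ has been read, and let $k_r$ be the number of pairs completed within row $r$. Then $h_{n+1}=0$ and
\begin{equation}\label{eq:bracket}
k_r=\min(h_{r+1},a_r),\qquad h_r=h_{r+1}-k_r+b_r=\max(h_{r+1}-a_r,0)+b_r .
\end{equation}
We have $\varepsilon_i(U)=h_1$. The crystal operators do not alter the pairs, so $c_r$ and $k_r$ are constant on each $i$-string.

\begin{lemma}\label{lem:recover}
The numbers $a_r(U)$ and $b_r(U)$ are given by Lipschitz functions of $c_1,\ldots,c_n$, $k_1,\ldots,k_n$ and $\varepsilon_i(U)$.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, the numbers $h_r-b_r=h_{r+1}-k_r$ and $c_r-k_r-b_r=a_r-k_r$ are nonnegative, and at least one of them is zero. Hence
\[
b_r=\min(h_r,\,c_r-k_r),\qquad a_r=c_r-b_r,\qquad h_{r+1}=h_r-b_r+k_r .
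\]
Apply these formulas for $r=1,\ldots,n$ in turn, starting from $h_1=\varepsilon_i(U)$.
\end{proof}

For $T\in\ShST(n)$, let $y_r$ be the height of the walk just after row $r$ has been read, with $y_{n+1}=0$. Let $\kappa_r$ be the number of backward positions in row $r$. By Proposition \ref{prop:GLP}(c), the numbers $c_r$ and $\kappa_r$ are constant on each $i$-string. The next lemma is in the spirit of the bounded error property of the walk in \cite[Section 4]{GLP}.

\begin{lemma}\label{lem:heights}
We have $\varepsilon_i(T)\approx\varepsilon_i(\overline T)$, $\varphi_i(T)\approx\varphi_i(\overline T)$, and $\kappa_r(T)\approx k_r(\overline T)$ for all $r$.
\end{lemma}

\begin{proof}
Comparing Lemma \ref{lem:block} with \eqref{eq:bracket} gives $|y_r-h_r|\le|y_{r+1}-h_{r+1}|+1$. So $|y_r-h_r|\le n$ for all $r$, and the case $r=1$ is the first claim. The second claim follows, because $\varphi_i-\varepsilon_i=\sum_r(a_r-b_r)$ for both $T$ and $\overline T$.

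In row $r$, each of the $b_r$ letters $2$ or $2'$ steps north or west, and no other letter does. Thus $y_r-y_{r+1}=b_r-\kappa_r$. Since also $h_r-h_{r+1}=b_r-k_r$, we get $|\kappa_r-k_r|\le2n$.
\end{proof}

We can now show that a shifted string and an ordinary string that are close at one point remain close.

\begin{proposition}\label{prop:fellow}
Let $T\sim_iT'$ in $\ShST(n)$ and $U\sim_iU'$ in $\SSYT(n)$. If $\overline T\approx U$ and $\varepsilon_i(T')\approx\varepsilon_i(U')$, then $\overline{T'}\approx U'$.
\end{proposition}

\begin{proof}
The coordinates $a_{rj}$ with $j\ne i,i+1$, and the sums $c_r$, are constant on strings of both kinds. So they are close for $\overline{T'}$ and $U'$. Next, $k_r$ is a Lipschitz function by \eqref{eq:bracket}, so Lemma \ref{lem:heights} gives
\[
k_r(\overline{T'})\approx\kappa_r(T')=\kappa_r(T)\approx k_r(\overline T)\approx k_r(U)=k_r(U').
\]
Finally, $\varepsilon_i(\overline{T'})\approx\varepsilon_i(T')\approx\varepsilon_i(U')$. Now apply Lemma \ref{lem:recover} to $\overline{T'}$ and to $U'$.
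\end{proof}

\section{The involutions $\eta_{1,q}$}\label{sec:eta}

Fix $q$ with $2\le q\le n$, and write $\eta=\eta_{1,q}$ and $\xi=\xi_{1,q}$. Call a shifted or ordinary tableau \textbf{highest} if $\varepsilon_j=0$ for all $j<q$, and \textbf{lowest} if $\varphi_j=0$ for all $j<q$. To compute $\eta(T)$, one raises $T$ until it is highest, passes to the corresponding lowest tableau, and retraces the path in the opposite direction. We first show that a bounded number of strings suffices for this.

\subsection{Raising to the highest weight}

Given a sequence $(i_1,\ldots,i_L)$ of indices less than $q$, and a tableau $T\in\ShST(n)$, set $T_0=T$ and $U_0=\overline T$. For $j\ge 1$, let $T_j$ and $U_j$ be the highest elements of the $i_j$-strings of $T_{j-1}$ and $U_{j-1}$.

\begin{lemma}\label{lem:raise}
There is a sequence $(i_1,\ldots,i_L)$, depending only on $n$ and $q$, such that $T_L$ and $U_L$ are highest for every $T\in\ShST(n)$. Moreover, $\overline{T_j}\approx U_j$ for $0\le j\le L$.
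\end{lemma}

\begin{proof}
For any fixed sequence, we have $\varepsilon_{i_j}(T_j)=0=\varepsilon_{i_j}(U_j)$. So Proposition \ref{prop:fellow} gives $\overline{T_j}\approx U_j$ by induction on $j$.

Begin the sequence with a reduced word $(i_1,\ldots,i_N)$ for the longest element of $S_q$. Then $U_N$ is highest. Define the \textbf{depth} of a tableau to be
\[
\depth=\sum_{r}\sum_{j\le q}(j-r)\,a_{rj}.
\]
It is nonnegative, since $a_{rj}=0$ for $j<r$, and it vanishes exactly on highest tableaux. Each raising operator with index less than $q$ preserves the shape formed by the entries $\le q$, and so decreases the depth by one.

Since $\depth(T_N)\approx\depth(U_N)=0$, there is an integer $C$ with $\depth(T_N)\le C$ for all $T$. Complete the sequence by appending $C$ copies of $(1,2,\ldots,q-1)$. Each copy decreases the depth, unless the tableau is already highest. Hence $T_L$ is highest, and $U_L=U_N$.
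\end{proof}

We fix this sequence for the rest of the section.

\subsection{Retracing the path}

\begin{proposition}\label{prop:eta-definable}
The map $\eta$ is definable.
\end{proposition}

\begin{proof}
We claim that $S=\eta(T)$ if and only if there are tableaux $S=S_0,S_1,\ldots,S_L$ in $\ShST(n)$ such that:
\begin{itemize}
\item $S_L$ is lowest, has the same shape as $T$, and has the same entries greater than $q$ in the same boxes;
\item for $1\le j\le L$, we have $S_{j-1}\sim_{q-i_j}S_j$ and $\pos_{q-i_j}(S_{j-1})=\pos_{i_j}(T_{j-1})^*$.
\end{itemize}
The tableaux $S_j=\eta(T_j)$ satisfy these conditions, by Theorem \ref{thm:Rod} and \eqref{eq:opposite}. Conversely, the first condition makes $\eta(S_L)$ a highest tableau with the same shape and the same entries greater than $q$ as $T$. So $\eta(S_L)=T_L$ by Proposition \ref{prop:GLP}(d). The second condition then determines $S_{L-1},\ldots,S_0$ in turn, since an element of a string is determined by its place. This proves the claim.

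By Proposition \ref{prop:definable-strings}, each $T_j$ is a definable function of $T$, and the conditions above are definable. As $L$ is fixed, they give a single first-order formula for the graph of $\eta$.
\end{proof}

\begin{proposition}\label{prop:eta-close}
We have $\overline{\eta T}\approx\xi\overline T$.
\end{proposition}

\begin{proof}
We show that $\overline{\eta T_j}\approx\xi U_j$ by descending induction on $j$.

For $j=L$, the ordinary tableaux $\overline{\eta T_L}$ and $\xi U_L$ agree in their entries greater than $q$. In both, the remaining entries fill the same straight shape $(\nu_1,\ldots,\nu_q)$ with weight $(\nu_q,\ldots,\nu_1)$. There is only one such semistandard filling, so the two tableaux are equal.

Suppose the claim holds for $j$, and put $i=i_j$. Then $\eta T_{j-1}\sim_{q-i}\eta T_j$ and $\xi U_{j-1}\sim_{q-i}\xi U_j$. By \eqref{eq:opposite} and Lemmas \ref{lem:heights} and \ref{lem:raise},
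\[
\varepsilon_{q-i}(\eta T_{j-1})=\varphi_i(T_{j-1})\approx\varphi_i(\overline{T_{j-1}})\approx\varphi_i(U_{j-1})=\varepsilon_{q-i}(\xi U_{j-1}).
\]
Proposition \ref{prop:fellow} now gives the claim for $j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
The involutions $s_{1,q}$ generate $J_n$, and both statements hold for them by Propositions \ref{prop:eta-definable} and \ref{prop:eta-close}. Statement (i) is preserved by composition. If (ii) holds for $g$ and $h$, then
\[
\overline{ghT}\approx g\,\overline{hT}\approx gh\overline T,
\]
because $g$ acts on ordinary tableaux by a Lipschitz map.
\end{proof}

\section{Three letters}\label{sec:three}

We now compute $\sigma_1$ and $\sigma_2$ on a family of two-row tableaux. Write $j^k_\beta$ for a run of $k$ copies of $j$, in which the first is primed if $\beta=1$ and none is primed if $\beta=0$.

\begin{definition}
Fix $M\ge3$. For $1\le r\le M-1$ and $\beta,\gamma\in\{0,1\}$, let $T(r;\beta,\gamma)$ be the shifted tableau of shape $(2M,M)$ with
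\[
\text{first row }\ 1^M\,2^{M-r}_\beta\,3^r_\gamma,\qquad\text{second row }\ 2^r\,3^{M-r}.
\]
\end{definition}

This tableau is semistandard, because the last entry of the second row is a $3$ lying below a $2$ or $2'$, and the other entries of that row lie below $(1)$s. It is in canonical form and has weight $(M,M,M)$.

For a tableau $T$ of this weight, $\varphi_i(T)=\varepsilon_i(T)$ for $i=1,2$. So if its $i$-string has two rows, then \eqref{eq:opposite} shows that \emph{$\sigma_i(T)$ is the unique element of the same weight in the other row of the string.}

\begin{proposition}\label{prop:three}
We have
\begin{align*}
\sigma_1T(r;\beta,\gamma)&=T(r;1-\beta,\gamma) &&(1\le r\le M-1),\\
\sigma_2T(r;0,1)&=T(r;0,0) &&(1\le r\le M-1),\\
\sigma_2T(r;1,0)&=T(r+1;1,1) &&(1\le r\le M-2).
\end{align*}
\end{proposition}

\begin{proof}
In each case we use Proposition \ref{prop:GLP}(b,c) to check that the two tableaux lie in opposite rows of the same string.

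\textbf{Case 1.} The $1$-word of $T(r;\beta,\gamma)$ is $2^r\,1^M\,2^{M-r}_\beta$. Its walk goes north $r$ times, east once, and south $r$ times. It then runs east along the $x$-axis, possibly for no steps, and finally goes north. For both values of $\beta$, the backward positions are $r+2,\ldots,2r+1$, and the only circled position is $r+1$. The tableau is in the lower row exactly when $\beta=1$.

\textbf{Case 2.} The $2$-word of $T(r;0,\gamma)$ is $1^r\,2^{M-r}\,1^{M-r}\,2^r_\gamma$. After $M$ steps the walk is at $(r,M-r)$. It then goes south to the $x$-axis, so the last $r$ steps go north for both values of $\gamma$. The backward positions are $M+1,\ldots,2M-r$, and no position is circled. The tableau is in the lower row exactly when $\gamma=1$.

\textbf{Case 3.} The $2$-words of $T(r;1,0)$ and $T(r+1;1,1)$ are
\[
1^r\,2^{M-r}\,1'\,1^{M-r-1}\,2^r\qquad\text{and}\qquad 1^{r+1}\,2^{M-r-1}\,1'\,1^{M-r-2}\,2'\,2^r .
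\]
In the first word, the $1'$ steps east from $(r,M-r)$, and the next $M-r-1$ letters step south. In the second, the $1'$ steps east from $(r+1,M-r-1)$, the next $M-r-2$ letters step south to $(r+2,1)$, and the $2'$ steps west. So in both words the backward positions are $M+2,\ldots,2M-r$, and the only circled position is $M+1$. The first tableau is in the upper row and the second is in the lower row.
\end{proof}

\begin{corollary}\label{cor:infinite}
For $n\ge3$, the element $\sigma_1\sigma_2\in\SBK_n$ has infinite order.
\end{corollary}

\begin{proof}
For $1\le r\le M-2$, Proposition \ref{prop:three} gives
\[
T(r;1,0)\xrightarrow{\sigma_2}T(r+1;1,1)\xrightarrow{\sigma_1}T(r+1;0,1)\xrightarrow{\sigma_2}T(r+1;0,0)\xrightarrow{\sigma_1}T(r+1;1,0).
\]
So $(\sigma_1\sigma_2)^2$ has an orbit with at least $M-1$ elements, and $M$ is arbitrary.
\end{proof}

\begin{example}
For $M=3$ and $r=1$, the four moves are as follows.
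\ytableausetup{boxsize=1.25em,centertableaux}
\begin{gather*}
\begin{ytableau}1&1&1&2'&2&3\\ \none&2&3&3\end{ytableau}
\ \xrightarrow{\sigma_2}\
\begin{ytableau}1&1&1&2'&3'&3\\ \none&2&2&3\end{ytableau}
\ \xrightarrow{\sigma_1}\
\begin{ytableau}1&1&1&2&3'&3\\ \none&2&2&3\end{ytableau}\\[1ex]
\xrightarrow{\sigma_2}\
\begin{ytableau}1&1&1&2&3&3\\ \none&2&2&3\end{ytableau}
\ \xrightarrow{\sigma_1}\
\begin{ytableau}1&1&1&2'&3&3\\ \none&2&2&3\end{ytableau}
\end{gather*}
On ordinary tableaux of weight $(M,M,M)$, the corresponding reflection operators act trivially. Here each move is small, as Theorem \ref{thm:perturb} requires, but the errors accumulate.
\end{example}

\section{Groups of bounded permutations}\label{sec:bounded}

For a permutation $g$ of $\ZZ^D$, write $\delta_g(v)=g(v)-v$. We call $g$ \textbf{bounded} if $\delta_g$ takes only finitely many values. A group is \textbf{locally virtually abelian} if each of its finitely generated subgroups has an abelian subgroup of finite index.

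\begin{theorem}\label{thm:amenable}
Let $G$ be a finitely generated group of bounded, definable permutations of $\ZZ^D$. Then $G$ has a chain of normal subgroups
\[
1=G_0\subseteq G_1\subseteq\cdots\subseteq G_{D+1}=G
\]
in which every quotient $G_{k+1}/G_k$ is locally virtually abelian. In particular, $G$ is elementary amenable.
\end{theorem}

Fix a finite generating set of $G$ that is closed under inverses. For each generator $g$, the finitely many level sets of $\delta_g$ are definable. Choose a finite set $\LL$ of integer linear forms and an integer $m\ge1$ such that all these level sets are Boolean combinations of inequalities $\ell(v)\ge c$, with $\ell\in\LL$, and cosets of $m\ZZ^D$.

\begin{definition}
For $R>0$, write $v\equiv_Rv'$ if $v-v'\in m\ZZ^D$ and, for every $\ell\in\LL$, the numbers $\ell(v)$ and $\ell(v')$ are equal, or both greater than $R$, or both less than $-R$. A permutation $g$ is \textbf{$R$-tame} if $v\equiv_Rv'$ implies $\delta_g(v)=\delta_g(v')$.
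\end{definition}

\begin{lemma}\label{lem:tame}
Every $g\in G$ is $R$-tame for some $R$.
\end{lemma}

\begin{proof}
This holds for the generators by the choice of $\LL$ and $m$. Suppose $g$ and $h$ are $R$-tame, and let $B$ bound $|\ell(\delta_h(v))|$ for all $\ell\in\LL$ and all $v$. If $v\equiv_{R+B}v'$, then $\delta_h(v)=\delta_h(v')$, and hence $h(v)\equiv_Rh(v')$. Since $\delta_{gh}(v)=\delta_h(v)+\delta_g(h(v))$, the product $gh$ is $(R+B)$-tame.
\end{proof}

Now let $u\in m\ZZ^D$. For fixed $v$ and $R$, the points $v+Nu$ are $\equiv_R$-equivalent for all large $N$. We may therefore define the \textbf{germ} $g_u$ of $g$ in the direction $u$ by
\[
g(v+Nu)=g_u(v)+Nu\qquad(N\gg0).
\]
Applying this formula twice gives $(gh)_u=g_uh_u$. So $g\mapsto g_u$ is a homomorphism from $G$ to the group of permutations of $\ZZ^D$. It depends only on the signs of the numbers $\ell(u)$, for $\ell\in\LL$, so only finitely many such homomorphisms occur. Set
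\[
\LL_u=\{\ell\in\LL:\ell(u)=0\},\qquad V_u=\bigcap_{\ell\in\LL_u}\ker\ell\ \subseteq\RR^D,\qquad \Lambda_u=V_u\cap m\ZZ^D .
\]
If $z\in\Lambda_u$, then $v+z+Nu\equiv_Rv+Nu$ for large $N$. Thus $g_u$ commutes with translation by $\Lambda_u$. Define normal subgroups
\[
G_k=\{g\in G:\ g_u=1\text{ for all }u\in m\ZZ^D\text{ with }\dim V_u\ge k\}.
\]
Then $G_{D+1}=G$. Also $G_0=1$, since the germ of $g$ in the direction $u=0$ is $g$ itself.

\begin{lemma}\label{lem:support}
If $g\in G_{k+1}$ and $\dim V_u=k$, then the points moved by $g_u$ lie in finitely many cosets of $\Lambda_u$.
\end{lemma}

\begin{proof}
Suppose not, and choose $R$ such that $g$ is $R$-tame. The coset of a point $v$ is determined by $v\bmod m$ and the values $\ell(v)$ for $\ell\in\LL_u$. So these values are unbounded on the set of moved points.

By passing to subsequences, we find moved points $v_1,v_2,\ldots$, all congruent modulo $m$, such that each sequence $\ell(v_j)$ with $\ell\in\LL_u$ is of one of three kinds:
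\begin{itemize}
\item constant;
\item strictly increasing, with all terms greater than $R$;
\item strictly decreasing, with all terms less than $-R$.
\end{itemize}
We can also arrange that at least one of these sequences is not constant.

Put $u'=v_2-v_1+Pu\in m\ZZ^D$, where $P$ is a large integer. If $\ell\notin\LL_u$, then $\ell(u')$ is nonzero and has the sign of $\ell(u)$. If $\ell\in\LL_u$, then $\ell(u')$ is zero, positive or negative according as the sequence $\ell(v_j)$ is of the first, second or third kind. It follows that $\LL_{u'}\subseteq\LL_u$, so $V_u\subseteq V_{u'}$, and that $u'\in V_{u'}\setminus V_u$. Hence $\dim V_{u'}>k$, and so $g_{u'}=1$.

On the other hand, the same description of the signs shows that $v_1+Nu'\equiv_Rv_1+Nu$ for large $N$. Therefore $g_{u'}(v_1)=g_u(v_1)\ne v_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Let $H\subseteq G_{k+1}$ be finitely generated, and suppose $\dim V_u=k$. By Lemma \ref{lem:support}, the group $H_u=\{g_u:g\in H\}$ permutes a finite set of cosets of $\Lambda_u$ and fixes all other points. The elements that preserve each of these cosets form a subgroup of finite index. They commute with $\Lambda_u$, so they act on each coset by translations, and this subgroup is abelian.

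The image of $H$ in $G_{k+1}/G_k$ embeds in the product of the finitely many groups $H_u$ with $\dim V_u=k$. It therefore has an abelian subgroup of finite index.
\end{proof}

\section{The structure of the shifted Berenstein--Kirillov group}\label{sec:proofs}

We begin by identifying the elements of $J_n$ that act trivially on ordinary tableaux.

\begin{lemma}\label{lem:kernel}
An element $g\in J_n$ acts trivially on $\SSYT(n)$ if and only if $gT\approx T$ for $T\in\ShST(n)$.
\end{lemma}

\begin{proof}
The coordinates $a'_{rj}$ lie in $\{0,1\}$, so $gT\approx T$ is equivalent to $\overline{gT}\approx\overline T$. By Theorem \ref{thm:perturb}(ii), this is equivalent to $g\overline T\approx\overline T$. That certainly holds if $g$ acts trivially on $\SSYT(n)$.

Conversely, suppose $g\overline T\approx\overline T$. Let $U$ be an interior integer point of the Gelfand--Tsetlin cone. Every positive integer multiple $NU$ has the form $\overline T$, so
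\[
N\,\|gU-U\|=\|g(NU)-NU\|
\]
is bounded as $N\to\infty$. Hence $gU=U$. By homogeneity and continuity, $g$ fixes the whole cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
By Lemma \ref{lem:kernel}, an element of $J_n$ that acts trivially on $\ShST(n)$ also acts trivially on $\SSYT(n)$. So the surjection $J_n\to\BK_n$ factors through $\SBK_n$. Comparing \eqref{eq:xi} with \eqref{eq:eta} shows that the resulting map sends $\st_i$ to $t_i$.

By the same lemma, $K_n$ consists of the $g\in\SBK_n$ with $gT\approx T$. The tableaux $T$ and $gT$ have the same shape, with at most $n$ rows, each weakly increasing. So their coordinates are boundedly close exactly when they differ in boundedly many boxes. This proves (i).

For (ii), extend each element of $K_n$ to $\ZZ^{2n^2}$ by letting it fix all points outside the definable set $\ShST(n)$. These permutations are bounded, and they are definable by Theorem \ref{thm:perturb}(i). By Theorem \ref{thm:amenable}, every finitely generated subgroup of $K_n$ is elementary amenable. Hence so is their directed union $K_n$.

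For (iii), the element $(\sigma_1\sigma_2)^3$ maps to $(\xi_{1,2}\xi_{2,3})^3=1$, so it lies in $K_n$. It has infinite order by Corollary \ref{cor:infinite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
The image of the group in $\BK_n$ is generated by the operators $\xi_{i,i+1}$, and so is isomorphic to $S_n$. The rest follows from Theorem \ref{thm:extension} and Corollary \ref{cor:infinite}.
\end{proof}

To deduce Theorem \ref{thm:main}, we compare this with the corresponding subgroup of $J_n$. The \textbf{twin group} is the Coxeter group
\[
\Tw_n=\langle z_1,\ldots,z_{n-1}\mid z_i^2=1,\ z_iz_j=z_jz_i\text{ for }|i-j|\ge2\rangle .
\]
Bellingeri, Chemin and Lebed \cite{BCL} proved that $z_i\mapsto s_{i,i+1}$ defines an injective homomorphism $\Tw_n\to J_n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=2$, the group $J_2$ has order two, and $\eta_{1,2}$ exchanges the two tableaux with one box.

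For $n=3$, the group $J_3$ is generated by the two involutions $s_{1,2}$ and $s_{1,3}$, so it is a quotient of the infinite dihedral group. Every proper quotient of the infinite dihedral group is finite, while $\SBK_3$ is infinite by Corollary \ref{cor:infinite}. So $J_3\to\SBK_3$ is an isomorphism. Since $\sigma_1\sigma_2=(\eta_{1,2}\eta_{1,3})^2=(\st_2\st_1)^2$, the element $\st_1\st_2$ has infinite order.

For $n\ge4$, the subgroup of $J_n$ generated by the $s_{i,i+1}$ is isomorphic to $\Tw_n$. It contains
\[
\Tw_4\cong(\ZZ/2\times\ZZ/2)*\ZZ/2,
\]
and hence a nonabelian free group. Its image in $\SBK_n$ is elementary amenable by Corollary \ref{cor:weyl}, and so contains no nonabelian free group. Therefore $J_n\to\SBK_n$ is not injective.
\end{proof}

\begin{remark}\label{rmk:relations}
The proof shows what the new relations look like. Take $n=4$, and put
\[
u_0=(s_{1,2}s_{2,3})^3,\qquad v_0=(s_{2,3}s_{3,4})^3 .
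\]
These lie in the kernel of $\Tw_4\to S_4$, which is free by the Kurosh subgroup theorem. They do not commute, so they freely generate a free group of rank two. For any positive integers $m_0,m_1,\ldots$, the commutators
\[
u_{k+1}=[u_k^{m_k},v_k^{m_k}],\qquad v_{k+1}=[u_k^{m_k},v_k^{-m_k}]
\]
again generate a free group of rank two, so $u_k\neq 1$ in $J_4$ for all $k$.

Now apply Theorem \ref{thm:amenable}, with $D=32$, to the subgroup of $K_4$ generated by the images of $u_0$ and $v_0$. If $u_k$ and $v_k$ map into $G_{j+1}$, then suitable powers of them commute modulo $G_j$. We can thus choose $m_k$ so that $u_{k+1}$ and $v_{k+1}$ map into $G_j$. With these choices, $u_{33}$ acts trivially on all shifted tableaux.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:word}]
By Theorem \ref{thm:perturb}(i), we may fix first-order formulas for the graphs of $\st_1,\ldots,\st_{n-1}$. From a word $g$ in these generators, we can then write down a formula for the graph of $g$. The assertion that $gT=T$ for all $T\in\ShST(n)$ is a sentence of Presburger arithmetic, and its truth is decidable.
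\end{proof}

\end{document}
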